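\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Interface Roughness under Strong Shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shear flow damps the thermal fluctuations of an interface, but exponents
and expansions in the shear rate $\gamma$ do not tell how much roughness
survives. We prove upper and lower bounds, equal up to constants, on the
width of an interface obeying an anisotropic Burgers equation, for
relaxation laws ranging from non-conserved dynamics to viscous
hydrodynamics. A fluid interface in $d=3$ stays logarithmically rough at
every shear rate, with an effective tension of order
$(\gamma/\ln\gamma)^{2/3}$ at strong shear. For non-conserved dynamics at
strong shear, the squared width saturates at order $\gamma^{-2/3}\ln\gamma$
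in $d=3$ and grows as $\gamma^{-2/3}\ln t$ in $d=2$.
\end{abstract}

\maketitle

A flow parallel to an interface carries its crests and troughs in opposite
directions, and so damps the fluctuations created by the temperature. The
effect has been seen directly in colloid-polymer mixtures, where it was
described by an effective surface tension that increases with the shear rate
\cite{derks}. It also matters for coarsening under shear: the long thin
domains produced by the flow can survive only if their walls wander by less
than their thickness.

How much roughness is left when the shear is strong? For non-conserved
dynamics, Bray, Cavagna and Travasso \cite{bct1} reduced this question to the
anisotropic Burgers equation of Hwa and Kardar \cite{hk}. From its
renormalization-group exponents they concluded that the domains are stable in
$d=3$ and marginal in $d=2$. They then derived a similar equation for a binary
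fluid \cite{bct2}, but found no controlled expansion for it and left its
exponents as a conjecture. In $d=3$, moreover, the roughness exponent of the
fluid vanishes and the shear is marginal. Even the correct exponents cannot
decide whether the flow removes the logarithmic roughness of capillary waves.

Little else is known about this case. Thi\'ebaud and Bickel \cite{tb} obtained
the fluid equation from fluctuating hydrodynamics and computed the width to
second order in the shear rate. The closest rigorous results known to us
concern Burgers flow on a line with conserved noise \cite{dgr}, and minimizers
in Brownian and fractional Brownian potentials \cite{dep,opw}. In particular,
Otto, Palmieri and Wagner \cite{opw} proved a logarithmic law for the energy
of a discrete, zero-viscosity analogue of the non-conserved problem in $d=2$.
None of these covers nonlocal relaxation or an unsheared direction along the
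interface. Here we determine the width up to constant factors, as a function
of time, size and shear rate, without any expansion.

Let $h(\vec x,t)$ be the height over a periodic substrate of side $L$, with
$\vec x=(x,y)$ in $d=3$ and $\vec x=x$ in $d=2$. The flow is along $x$, and
$h=0$ at $t=0$. We study the family of equations introduced in \cite{bct2},
\begin{equation}
\partial_t h+\gamma h\,\partial_x h=-\lambda h+\xi ,\qquad
\lambda_k=\nu k^{1+\mu}+\epsilon k^2 ,\qquad 0\le\mu\le1 ,
\label{model}
\end{equation}
where $\lambda$ multiplies each Fourier mode by $\lambda_k$ and $k=|\vec k|$.
The noise is Gaussian and centered, with
\begin{equation}
\av{\xi(\vec x,t)\xi(\vec x',t')}=\delta(t-t')\,L^{1-d}\sum_{\vec k}D_k\,
e^{i\vec k\cdot(\vec x-\vec x')} .
\end{equation}
Here $D_k=Dk^{\mu-1}$ for $0<k\le1/a$ and $D_k=0$ otherwise, $a$ being a
microscopic length. The case $\mu=1$ is the model of \cite{bct1}, with $y$
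rescaled to make the two diffusion constants equal. The case $\mu=0$, $d=3$ is
a fluid of viscosity $\eta$ and tension $\sigma$, for which $\nu=\sigma/4\eta$
and $D=k_BT/2\eta$ \cite{bct2,tb}. The coefficient
$0<\epsilon\le\nu a^{1-\mu}$ is a regulator, and none of our bounds depends on
it. With it, the maximum principle and parabolic regularity give smooth
solutions with finite moments at finite $L$ and $t$, which justifies the
differentiations below.

Without shear, each mode relaxes to the variance $D_k/2\lambda_k$. The squared
width is then of order $L$ in $d=2$, and is $(k_BT/2\pi\sigma)\ln(L/a)$ to
leading order in $d=3$. With shear, we measure lengths in units of $a$, times
in units of $a^{1+\mu}/\nu$ and heights in units of $\nu/\gamma a^{\mu}$. This
sets $a=\nu=\gamma=1$ and replaces $D$ by the coupling constant
\begin{equation}
g=\gamma^2Da^{3+2\mu-d}/\nu^3 .
\end{equation}
For the fluid, $g=32\gamma^2\eta^2k_BT/\sigma^3$ is independent of $a$.

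We characterize the width by the moments
$w_p^p=t^{-1}\int_0^t\av{|h(\vec x,s)|^p}\,ds$. Put $\Lambda=\min(t,L)$ and
$\ell_*=\min[L,(gt^3)^{1/(2+\mu)}]$. Our result is that, for every $p>0$ and
$g\ge1$,
\begin{align}
w_p^2&\asymp(g\ln2g)^{2/3}\ln\Lambda , && d=3,\ \mu=0, \label{ra}\\
w_p^2&\asymp g^{2/3}\ln2g , && d=3,\ 0<\mu\le1, \label{rb}\\
w_p^2&\asymp g^{2/3}\ln\Lambda , && d=2,\ \mu=1, \label{rc}\\
w_p^2&\asymp(g\,\ell_*^{1-\mu})^{2/3} , && d=2,\ 0<\mu<1. \label{rd}
\end{align}
The sign $\asymp$ means that the ratio of the two sides lies between two
positive constants depending only on $\mu$ and $p$. The constants $c$ and $C$
below are of the same kind. Relations (\ref{ra}) and (\ref{rc}) hold once
$\Lambda$ exceeds a threshold depending on $g$ and $p$; (\ref{rb}) holds for
$t\ge1$ and $L\ge8\pi gt$; and (\ref{rd}) holds for $\ell_*\ge8\pi$. For $g<1$
the upper bounds of the case $g=1$ remain true, and its lower bounds remain
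true after multiplication by $g$. The dependence on $t$ and $L$ is therefore
the same at every nonzero shear rate.

A rough estimate shows where (\ref{ra}) comes from. In a time $r$, a
fluctuation of height $\theta$ is stretched to a length $\ell=\theta r$, while
it spreads over a distance $r$ along $y$. The noise correlation decays as the
inverse distance, so the noise averaged over this strip builds a height
$\theta^2\sim rg\,\ell^{-1}\ln(\ell/r)$. Thus $\theta^3\sim g\ln\theta$,
whatever the value of $r$, and each octave of scales should add $\theta^2$ to
the variance. The rest of the argument proves this and does not rely on the
estimate. It suffices to bound $w_p$ from above for large $p$ and $w_2$ from
below, because H\"older's inequality then gives all other moments.

We begin with the consequences of symmetry. Fix $t$, and let $u_r(\vec x)$ be
the average of $h(\vec x,t)$ conditioned on the noise up to time $t-r$. For
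$r\ge t$ we have $u_r=0$, and $u_r\to h$ as $r\to0$. Each $u_r$ is
statistically homogeneous. Let $G(\vec x,\vec x')$ be the response of
$h(\vec x,t)$ to a perturbation at $(\vec x',t-r)$. It solves
$\partial_tG+\partial_x(hG)=-\lambda G$. Since $\mu\le1$, the operator
$-\lambda$ generates a symmetric L\'evy process, so this is a Fokker-Planck
equation and $G\ge0$. Integration over $x$ removes the drift. Hence, for each
realization of the noise,
\begin{equation}
\int_0^L G\,dx=P_r(y-y'),\qquad
P_r(y)=L^{-1}\sum_{k_y}e^{ik_yy-r\lambda_{|k_y|}} .
\label{marg}
\end{equation}
The function $P_r$ is a probability density whose maximum $P_r(0)$ decreases
with $r$. In $d=2$ it is replaced by $1$.

Now raise the whole interface by $h_0$ at time $t-r$. In a frame moving with
velocity $h_0$ the equation is unchanged. So is the law of the later noise,
which is homogeneous and white in time. Therefore $u_r(x,y)$ becomes
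$h_0+u_r(x-h_0r,y)$. Differentiating at $h_0=0$, and writing $\bar G$ for the
conditional average of $G$, we obtain
\begin{equation}
\int\bar G(\vec x,\vec x')\,d\vec x'=1-r\,\partial_xu_r(\vec x),
\qquad\text{and so}\qquad \partial_xu_r\le1/r .
\label{ole}
\end{equation}
This has the form of Oleinik's entropy condition, although it holds for the
conditional mean and not for $h$. The idea of deriving one-sided bounds from a
symmetry and an order principle goes back to B\'enilan and Crandall \cite{bc}.
Shear invariance is combined with Gaussian concentration, in a different way,
in \cite{dep,opw}.

Write $\|\cdot\|$ for the $L^p$ norm over the noise, with $p\ge2$. Let
$\Delta_\ell f(x)=f(x+\ell)-f(x)$, and let $\A f(x)$ be the mean of $f$ over
$[x,x+\ell]$, both at fixed $y$. A homogeneous field with $\partial_xf\le1/r$
obeys
\begin{align}
|\Delta_\ell f(0)|&\le\ell/r+|\A f(\ell)-\A f(-\ell)| , \label{one}\\
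\|\Delta_bf\|&\le3\,(b/\ell)^{1/p}\,\big(\ell/r+\|\Delta_\ell f\|\big),
\qquad 0<b\le\ell . \label{two}
\end{align}
Indeed, (\ref{one}) follows from $\Delta_\ell f\le\ell/r$,
$f(\ell)\ge\A f(\ell)-\ell/2r$ and $f(0)\le\A f(-\ell)+\ell/2r$. For
(\ref{two}), take $n=\lfloor\ell/b\rfloor\ge\ell/2b$. The $n$ numbers
$b/r-\Delta_bf(ib)$, $0\le i<n$, are nonnegative and have the same law, and
their sum is at most $\ell/r-\Delta_\ell f(0)$. The sum of their $p$th powers
is at most the $p$th power of their sum. Thus
$n\|b/r-\Delta_bf\|^p\le\|\ell/r-\Delta_\ell f\|^p$, which gives (\ref{two}).

We next bound the effect of the noise on a spatial average. The Clark-Ocone
formula \cite{nualart} expresses a differentiable functional of the noise as
its mean plus the It\^o integral of its conditionally averaged derivative. For
$\ell\le L$ and $M>1$ it gives
\begin{equation}
\A(u_r-u_{Mr})(0)=\int_r^{\min(Mr,t)}ds\int F_s(\vec x')\,
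\xi(\vec x',t-s)\,d\vec x' ,
\label{co}
\end{equation}
where $F_s=\A\bar G(0,\cdot)$ is taken at time lag $s$. By (\ref{marg}) and
(\ref{ole}),
\begin{equation}
0\le F_s\le P_s(y')/\ell ,\qquad
m_s\equiv\int F_s=1-s\,\Delta_\ell u_s(0)/\ell .
\label{mass}
\end{equation}
The quadratic variation of (\ref{co}) is $\int Q[F_s]\,ds$, where
$Q[F]=L^{1-d}\sum D_k|\hat F_{\vec k}|^2$ and
$\hat F_{\vec k}=\int Fe^{-i\vec k\cdot\vec x}d\vec x$. Define $q(r,\ell)$ as
the smallest number such that
\begin{equation}
Q[F]\le q(r,\ell)\,(1+m^2),\qquad m=\textstyle\int F ,
\end{equation}
whenever $0\le F\le P_s(y)/\ell$ for some $s\ge r$. We evaluate $q$ later.

Let $\theta(r)>0$ be a trial amplitude such that $r^{-1/p}\theta$ is
nonincreasing and $r^{1/2}\theta$ is nondecreasing. Put $\ell(r)=r\theta(r)$,
define $r_L$ by $\ell(r_L)=L$, and let $R=\min(t,r_L)$. Denote by
$\bar h(y,t)$ the mean of $h$ along $x$. We claim that there is a $\delta>0$,
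depending only on $p$, such that
\begin{equation}
r\,q(r,\ell(r))\le\delta^2\theta(r)^2\ \ \text{for all }r<R
\quad\Longrightarrow\quad
\|h(\cdot,t)\|^2\le C\int_0^R\theta(r)^2\,\frac{dr}{r}+C\av{\bar h^2}.
\label{upper}
\end{equation}

To prove this, set $H(r)=\|\Delta_{\ell(r)}u_r\|/\theta(r)$. For $r\ge R$ we
have $H\le1$. Indeed, either $u_r=0$, or periodicity and (\ref{ole}) limit the
oscillation of $u_r$ along $x$ to $L/r\le\theta(r)$. Take now $r<R$ and
$M\ge4$, and abbreviate $\theta=\theta(r)$, $\ell=\ell(r)$. Conditional
averaging reduces $L^p$ norms, so (\ref{mass}) gives $\|m_s\|\le1+MH(r)$ for
$r\le s\le Mr$. The Burkholder-Davis-Gundy inequality bounds the $L^p$ norm of
a martingale by that of the square root of its quadratic variation. Applied to
(\ref{co}), it yields
\begin{equation}
\|\A(u_r-u_{Mr})\|\le C_pM^{3/2}\delta\,\theta\,[1+H(r)] .
\label{new}
\end{equation}
The older noise is controlled by (\ref{two}), which we apply to $u_{Mr}$ with
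the lengths $2\ell\le\ell(Mr)$. Since $\theta(Mr)\le M^{1/p}\theta$, we find
\begin{equation}
\|\Delta_{2\ell}u_{Mr}\|
\le6M^{-1/p}\Big[\frac{\theta(Mr)}{\theta}\Big]^{1-1/p}\theta\,[1+H(Mr)]
\le6M^{-1/p^2}\theta\,[1+H(Mr)] .
\label{old}
\end{equation}
Choose $M$ so that $6M^{-1/p^2}\le1/4$, and then $\delta$ so that
$C_pM^{3/2}\delta\le1/8$. Inequality (\ref{one}) gives
$\theta H(r)\le\theta+2\|\A(u_r-u_{Mr})\|+\|\Delta_{2\ell}u_{Mr}\|$. Inserting
(\ref{new}) and (\ref{old}), we arrive at
\begin{equation}
H(r)\le2+\tfrac13H(Mr) .
\end{equation}
By induction from large to small $r$, it follows that $H\le3$ everywhere.

The spatial average can now be removed. Using (\ref{new}), (\ref{two}) and
$\|\Delta_bu_{Mr}\|\le\|\Delta_bu_r\|$, we get
\begin{equation}
\|u_r-u_{Mr}\|\le\|\A(u_r-u_{Mr})\|+2\sup_{0<b\le\ell}\|\Delta_bu_r\|
\le25\,\theta(r) .
\label{incr}
\end{equation}
For $r=R/M^j$, $j\ge1$, these are martingale differences with sum $h-u_R$.
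Burkholder's inequality then gives $\|h-u_R\|^2\le C\sum_j\theta(R/M^j)^2$.
The remainder $u_R$ either vanishes or lies within $\theta(R)$ of its mean
along $x$. That mean has norm at most $\|\bar h\|$, and $\bar h$ is Gaussian
because it solves the linear equation. Finally, the monotonicity of
$r^{-1/p}\theta$ bounds $\sum_{j\ge0}\theta(R/M^j)^2$ by a multiple of the
integral in (\ref{upper}). This proves the claim. The last term in
(\ref{upper}) is zero in $d=2$. In $d=3$, summing over the modes with $k_x=0$
gives $\av{\bar h^2}\le g/24$, and also $\av{\bar h^2}\le Cgt/L$ if $\mu>0$.

For the lower bound we use the control representation of Hamilton-Jacobi
equations \cite{fs}, with a trial path built one scale at a time.
Constructions of this type are due to Leighton and Shor \cite{ls} and to Ding
and Wirth \cite{dw}; see also \cite{opw}. In our problem the path also
undergoes an uncontrolled L\'evy motion, whose future it is not allowed to
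know.

Let $B$ be the field with Fourier modes $\xi_{\vec k}/ik_x$ for $k_x\ne0$, and
no others. Define $\psi$ by
\begin{equation}
\partial_t\psi=-\lambda\psi-\tfrac12(h^2-\bar h^2)+B,\qquad\psi(\vec x,0)=0 .
\end{equation}
Then $\partial_x\psi=h-\bar h$, and homogeneity gives
$-2\av{\psi(0,t)}=\int_0^t\av{h^2-\bar h^2}\,ds$. Let $\vec Z_s$ be a L\'evy
process independent of the noise, with
$\av{e^{i\vec k\cdot\vec Z_s}}=e^{-\lambda_ks}$. Consider the path
$\vec Y_s=\vec Z_s+X_s\vec e_x$, where $X_s=\int_0^sv$. The velocity $v_s$ may
depend on all the noise with $k_x\ne0$, but on $\vec Z$ only up to time $s$.
At fixed noise, the drift of $\psi(\vec Y_s,t-s)$ is
\begin{equation}
\tfrac12(\partial_x\psi)^2+(\bar h+v)\,\partial_x\psi-B
\ \ge\ -\tfrac12(\bar h+v)^2-B .
\end{equation}
We integrate over $s$ and average over both $\vec Z$ and the noise. Since
$\bar h$ is centered and independent of $(\vec Z,v)$, the terms containing it
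cancel, and
\begin{equation}
t\,w_2^2\ \ge\ -2\Big\langle\int_0^tB(\vec Y_s,t-s)\,ds\Big\rangle
-\int_0^t\av{v_s^2}\,ds .
\label{control}
\end{equation}
Our $X$ will be one of finitely many fixed piecewise linear functions, and the
integral of $B$ is the Wiener integral along the selected one. For each of
these functions It\^o's formula has no cross term, because $\vec Z$ and the
noise are independent. For the selected one, the martingale terms in $\vec Z$
average to zero because $v$ does not anticipate $\vec Z$.

Fix a constant $\theta>0$ and times $\tau_j=2^{j-1}\tau_1$, $1\le j\le J$,
with $\tau_J\le t$. Put $\ell_j=\theta\tau_j$, and let $\xi_j$ and $B_j$ be
the parts of $\xi$ and $B$ in the band $1/\ell_j<|k_x|\le2/\ell_j$. Different
bands are independent. With the tent function $\phi(s)=\min(s,1-s)$, define
\begin{equation}
S_j^2=\int_0^{\tau_j}ds\,\phi(s/\tau_j)^2\,L^{1-d}\sum_{\text{band }j}
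D_k\,e^{-2\lambda_ks},\qquad v_j=\tfrac14\min(S_j,\theta) .
\end{equation}
Levels with $S_j=0$ are omitted. Let $t'\ge t/2$ be the largest multiple of
$\tau_J$ not exceeding $t$. We take $X=\sum_jX^j$ on $[0,t']$ and $X=0$
afterwards. To define $X^j$, divide $[0,t']$ into blocks of length $\tau_j$.
On the block starting at $s_0$, write $\phi$ for $\phi((s-s_0)/\tau_j)$ and set
\begin{equation}
X^j_s=-{\rm sgn}(\Gamma)\,v_j\tau_j\phi ,\qquad
\Gamma=\int_{\text{block}}ds\,\phi\,\big[e^{-(s-s_0)\lambda}\xi_j\big]
\big(\vec Z_{s_0}+X^{>j}_s\vec e_x,\,t-s\big).
\label{sign}
\end{equation}
Here $X^{>j}$ is the sum over the coarser levels, which are constructed first,
and $X^{<j}$ will denote the sum over the finer ones. The blocks are nested,
so each sign depends on $\vec Z$ only up to the start of its block. The path
is therefore admissible.

Given $\vec Z$ and the bands above $j$, the variables $\Gamma$ of level $j$
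are independent centered Gaussians of variance $S_j^2$. Their signs are thus
fair coin tosses. Applying this level by level, we see that all signs are
independent, so that $\av{v_s^2}=\sum_jv_j^2$ on $[0,t']$. We also see that
the signs below level $j$ are independent of $\vec Z$ and of the bands
$j,\dots,J$.

The part of $B$ outside the bands is independent of the path and contributes
nothing to (\ref{control}). To find the contribution of $B_j$ on one of its
blocks, condition on $\vec Z$, on the bands above $j$ and on the signs below
$j$. By the last remark, this leaves the law of $\xi_j$ unchanged. Let $I_\pm$
be the integrals of $B_j$ along the two paths with
$X^j=\pm v_j\tau_j\phi$. They are centered and jointly Gaussian with $\Gamma$.
The choice (\ref{sign}) therefore has conditional mean
$-\sqrt{2/\pi}\,K/S_j$, where $K$ is the covariance of $\Gamma$ and
$(I_+-I_-)/2$:
\begin{equation}
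K=\int_{\text{block}}ds\,\phi\,L^{1-d}\sum_{\text{band }j}D_k\,
e^{-\lambda_k(s-s_0)}\,\frac{\sin(k_xv_j\tau_j\phi)}{k_x}\,
\cos\big[\vec k\cdot(\vec Z_s-\vec Z_{s_0})+k_xX^{<j}_s\big].
\end{equation}
Averaging over $\vec Z$ and the independent finer signs replaces the cosine by
$e^{-\lambda_k(s-s_0)}\av{\cos k_xX^{<j}_s}$. Both $|X^j|$ and $|X^{<j}|$ are
at most $\ell_j/8$, so the remaining trigonometric arguments are at most $1/4$
in modulus. Hence $\av K\ge0.95\,v_j\tau_jS_j^2$, and each block contributes
at most $-\frac34v_j\tau_jS_j$ to the mean integral of $B$. Inequality
(\ref{control}) becomes $t\,w_2^2\ge t'\sum_j(\frac32v_jS_j-v_j^2)$, and
therefore
\begin{equation}
w_2^2\ \ge\ \frac18\sum_{j=1}^J\min(S_j^2,\theta^2) .
\label{lower}
\end{equation}

It remains to evaluate the two bounds, starting with $q$. Since
$|\hat F|\le m$, we have $q\le Cg$ in all four cases. In $d=2$ we use
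$|\hat F|\le m$ for $k\le1/\ell$, and Parseval's identity with
$\int F^2\le m/\ell$ for $k>1/\ell$. This gives $q\le Cg\ell^{-\mu}$ for
$\mu>0$.

In $d=3$, let $\rho$ be either $r^{1/(1+\mu)}$ or $1$, and suppose that
$\rho\le\ell\le L$. We split $Q$ into three parts. The modes with $k\le1/\ell$
contribute at most $Cgm^2\ell^{-1-\mu}$. For the remaining modes with
$|k_y|\le1/\rho$, note that at each fixed $k_y$
\begin{equation}
L^{-1}\sum_{k_x}|\hat F_{\vec k}|^2\le\int dx\Big(\int F\,dy\Big)^2\le m/\ell .
\end{equation}
These modes therefore contribute at most
$(gm/\ell)L^{-1}\sum_{|k_y|\le1/\rho}\max(|k_y|,1/\ell)^{\mu-1}$. The modes
with $|k_y|>1/\rho$ are not forced if $\rho=1$. For the other choice of $\rho$
we have $P_r(0)\le C/\rho$, so they contribute at most
$g\rho^{1-\mu}\int F^2\le Cgm\rho^{-\mu}/\ell$. Comparing the sum over $k_y$
with an integral, we obtain
\begin{equation}
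q\le\frac{Cg}{\ell}\ln\frac{e\ell}{\rho}\quad(\mu=0),\qquad
q\le\frac{Cg}{\ell\rho^{\mu}}\quad(\mu>0).
\label{q3}
\end{equation}

For the upper bounds in (\ref{ra})--(\ref{rc}) we take
\begin{equation}
\theta(r)=\theta_0\min\{(\theta_0r)^{1/p},\,1,\,r^{-\beta}\} .
\end{equation}
Here $\theta_0=A(g\ln2g)^{1/3}$ in (\ref{ra}) and $\theta_0=Ag^{1/3}$
otherwise, with $A\ge1$. The exponent is $\beta=\mu/[3(1+\mu)]$ in (\ref{rb})
and zero otherwise. For $\theta_0r\le1$, the bound $q\le Cg$ gives
$rq/\theta^2\le Cg/\theta_0^3$. For larger $r$ the same inequality follows in
case (\ref{rc}) from $q\le Cg/\ell$. It follows in case (\ref{rb}) from
(\ref{q3}) with $\rho=\max(1,r^{1/(1+\mu)})$, which is at most $\ell(r)$. In
case (\ref{ra}) we take $\rho=r$ and find
$rq/\theta^2\le Cg\ln(e\theta_0)/\theta_0^3$. In each case a large constant
$A$, independent of $g$, ensures the hypothesis of (\ref{upper}), at time $t$
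and at all earlier times. The integral in (\ref{upper}) is at most
$C\theta_0^2\ln(e\theta_0\Lambda)$ in cases (\ref{ra}) and (\ref{rc}), and at
most $C\theta_0^2\ln(e\theta_0)$ in case (\ref{rb}). In the stated ranges of
$t$ and $L$ the term $\av{\bar h^2}$ is absorbed, and the three upper bounds
follow.

For (\ref{rd}), put $\theta_*=(g\ell_*^{1-\mu})^{1/3}$ and
$r_*=\ell_*/\theta_*$, and take $\theta(r)=A\theta_*(r/r_*)^{1/p}$. Then
$R\le r_*\le t$, and $rq\le C\theta_*^2(r/r_*)^{1-\mu-\mu/p}$. The hypothesis
of (\ref{upper}) holds for $p\ge(2+\mu)/(1-\mu)$ and large $A$, and we get
$w_p^2\le C\theta_*^2$.

For the lower bounds we use only levels with $4\le\ell_j\le L/2\pi$ and
$\tau_j\le t$. Their bands contain at least $cL/\ell_j$ values of $k_x$, all
with $|k_x|\le1/2$. Keeping only modes with $\lambda_k\tau_j\le4$, we have
$S_j^2\ge c\,\tau_jL^{1-d}\sum D_k$. In case (\ref{ra}) we take
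$\theta=8(g\ln2g)^{1/3}$, all dyadic $\tau_j\ge1$ allowed by these conditions,
and the modes with $|k_y|\le1/(2\tau_j)$. Then
\begin{equation}
S_j^2\ge\frac{cg\tau_j}{\ell_j}\int_0^{1/(2\tau_j)}\frac{dk_y}{k_y+2/\ell_j}
=\frac{cg}{\theta}\ln\Big(1+\frac\theta4\Big)\ge c'\theta^2 ,
\end{equation}
and there are at least $c\ln\Lambda$ levels. In case (\ref{rb}) we take
$\theta=4g^{1/3}$, the dyadic $\tau_j$ in $[4/\theta,1]$, and the modes with
$|k_y|\le1/2$. Now $S_j^2\ge cg/\theta$, and there are at least $c\ln2g$
levels. In $d=2$, for $\theta\ge1$, the whole band can be kept and
$S_j^2\ge cg\ell_j^{1-\mu}/\theta$. We take $\theta=g^{1/3}$ and all allowed
dyadic levels for (\ref{rc}), and $\theta=\theta_*$ with the single level
$\ell_1=\ell_*/2\pi$ for (\ref{rd}). Inserting these choices in (\ref{lower})
completes the proof of (\ref{ra})--(\ref{rd}). The statement for $g<1$ follows
because $q$, $\av{\bar h^2}$ and, at fixed $\theta$ and $\tau_j$, $S_j^2$ are
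all proportional to $g$.

We now return to physical units. For the fluid, (\ref{ra}) reads
\begin{equation}
w_2^2\asymp\frac{k_BT}{\sigma}\,\frac{(\ln2g)^{2/3}}{g^{1/3}}\,
\ln\frac{\min(L,\nu t)}{a} .
\label{fluid}
\end{equation}
No shear rate makes the interface flat. All moments give the same width, so
the growth is not caused by rare events. Comparison with the equilibrium width
defines an effective tension
$\sigma_{\rm eff}\asymp\sigma g^{1/3}(\ln2g)^{-2/3}$, which grows as
$(\gamma/\ln\gamma)^{2/3}$. The control parameter $\alpha$ of \cite{tb}
satisfies $g=8\alpha^2$. In that work, which includes gravity, the
second-order result was extrapolated to a squared width decaying as
$\alpha^{-2}$. Without gravity, (\ref{fluid}) shows that the decay is much
slower, namely $(\ln\alpha/\alpha)^{2/3}$. The roughness is still only
logarithmic, and remains below any domain thickness that grows as a power of
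time.

For non-conserved dynamics in $d=3$, (\ref{rb}) proves the saturation
predicted in \cite{bct1} and gives its value,
$w_2^2\asymp(D/\gamma a)^{2/3}\ln2g$. In $d=2$, (\ref{rc}) gives
$w_2^2\asymp(D/\gamma)^{2/3}\ln t$ for $t\le L$. The approximate coarsening
theory of \cite{ojk} has domains of length $L_\parallel\sim t(\ln t)^{1/4}$
and thickness $L_\perp\sim(\ln t)^{-1/4}$. With these lengths,
$w_2/L_\perp\sim(\ln t)^{3/4}$ diverges, so by the criterion of \cite{bct1}
the marginal case is unstable. For $0<\mu<1$ in $d=2$, (\ref{rd}) proves the
roughness and dynamic exponents $\chi=(1-\mu)/3$ and $z=(2+\mu)/3$ of
\cite{bct2}. For $\mu>0$ in $d=3$, summing (\ref{incr}) as $L\to\infty$ shows
that the memory $\|u_r\|$ decays at least as fast as $r^{-\beta}$. This is the
rate $r^{\chi/z}$ predicted in \cite{bct2}, but we have not proved the reverse
inequality.

In summary, translation invariance along the velocity gradient, together with
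the positivity of the response, bounds the roughness contributed by each
scale, and an explicit trial path shows that the total is attained. This fixes
the width of a sheared interface up to constants, including the fluid case
that had no controlled expansion. The constants themselves, and the precise
dependence on $g$ at weak shear, are not determined here. Purely diffusive
conserved dynamics ($\mu=2$), where the response is not positive, remains
open.

\end{document}
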